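\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}
\usepackage[hyphens]{url}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{maintheorem}{Main Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Cl}{\operatorname{Cl}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\ol}{\overline}
\newcommand{\sfl}{{s.\flat}}
\newcommand{\tor}{\textnormal{-tor}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}

\begin{document}

\title[Tilts of perfectoid towers by successive approximation]
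{Tilts of perfectoid towers by successive approximation: with a short
proof of finiteness for class groups of local log-regular rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\thanks{2020 {\em Mathematics Subject Classification\/}: 13B35, 13C20, 14A21, 14G45}
\keywords{Perfectoid tower, small tilt, torsion, log-regularity, divisor class group.}

\begin{abstract}
We give short proofs of the two main theorems of Ishiro, Nakazato and
Shimomoto on perfectoid towers. The first says that the defining ideal of the
tilt is principal and that tilting preserves torsion. We obtain principality
from one successive approximation, which makes no use of the axiom on torsion,
and then read off the torsion of the tilt from its coordinates. The second is a
finiteness theorem for the divisor class group of a local log-regular ring. We
prove it, in the stronger form due to Gabber and Ramero, by taking a greatest
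common divisor in a regular overring.
\end{abstract}

\maketitle
\setcounter{tocdepth}{3}
\tableofcontents

\section{Introduction}

Tilting relates perfectoid rings of mixed characteristic to perfect rings of
characteristic $p$, but the rings on both sides are rarely Noetherian. To make
this operation available in Noetherian ring theory, Ishiro, Nakazato and
Shimomoto \cite{INS25} introduced \emph{perfectoid towers}. Such a tower is a
sequence of ring maps
$$
R_0\xrightarrow{t_0}R_1\xrightarrow{t_1}R_2\xrightarrow{t_2}\cdots
$$
together with a principal ideal $I_0\subseteq R_0$ containing $p$, subject to
seven axioms (a)--(g) (Definition \ref{def:tower}). The axioms provide
surjections $F_n\colon R_{n+1}/I_0R_{n+1}\to R_n/I_0R_n$ induced by Frobenius.
The inverse limit of these maps, starting from the $j$-th layer, is the
\emph{small tilt} $R_j^\sfl$, and $I_0^\sfl$ denotes the kernel of
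$R_0^\sfl\to R_0/I_0$. The comparison between a tower and its tilt rests on the
following result, which is \cite[Main Theorem 1 and Theorem 3.35]{INS25}.

\begin{maintheorem}[see Theorem \ref{thm:tilt}]\label{mt1}
For every perfectoid tower, the ideal $I_0^\sfl$ is generated by one element.
Furthermore, there are isomorphisms
$$
(R_j^\sfl)_{I_0^\sfl\tor}\cong (R_j)_{I_0\tor}\qquad(j\geq 0)
$$
of rings, possibly without unit, which commute with the transition maps of the
two towers.
\end{maintheorem}

The proof in \cite{INS25} first constructs principal ideals $I_n\subseteq R_n$,
the \emph{perfectoid pillars}. It shows that the torsion of $R_n$ has no nonzero
nilpotents and so is killed by $I_n$, splits the annihilator of $I_n$ in
$R_n/I_0R_n$ into two summands, and computes $\varprojlim$ and $\varprojlim^1$ of
these annihilators. Both assertions are deduced from that computation, so both
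depend on the axiom (g), which governs torsion. Hayashi's recent papers
\cite{Ha26a,Ha26b} take the theorem as an input, and \cite[\S2]{Ha26a} observes
that the Zariskian axiom (e) can be dropped from it.

Our proof treats the two assertions separately and needs no study of these
annihilators. All the small tilts are copies of one ring $S$, filtered by the
kernels $K_n$ of the projections $S\to R_n/I_0R_n$. If $\xi\in S$ lifts a
generator of $\Ker(F_0)$, then the axioms say that
$$
K_n=\xi^{p^n}S+K_{n+1}.
$$
Summing a series gives $K_n=\xi^{p^n}S$ (Proposition \ref{prop:kernel}). This
proves the first assertion without (e) and without (g). For the second,
consider the elements of $S$ all of whose coordinates come from torsion elements
of the layers. They form an ideal which meets $K_0=\xi S$ in zero, so they are
killed by $\xi$. One cancellation shows that $S$ has no other torsion
(Proposition \ref{prop:torsion}).

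Successive approximation is of course a standard device, and we claim only its
use here as a replacement for the argument above. For perfectoid rings, the
counterparts of both assertions are well known; see \cite[\S2.1.2]{CS24}. The
identification of the small tilts with one another, the injectivity of reduction
on torsion, and the cancellation just mentioned have their counterparts in
\cite[Proposition 3.10, Corollary 3.15 and Lemma 3.17]{INS25}. Each takes a line
or two, and is proved where it is needed.

The other main theorem of \cite{INS25} concerns a local log-regular ring $R$ of
mixed characteristic with perfect residue field. It states that
$\Cl(R)_{\rm tor}\otimes\mathbb{Z}[\frac1p]$ is finite if
$\widehat{R^{\rm sh}}[\frac1p]$ is locally factorial. Its proof tilts \'etale
cohomology and then applies a theorem of Polstra \cite{Pol22}. We prove the
following stronger statement without using towers.

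\begin{maintheorem}[see Theorem \ref{thm:class}]\label{mt2}
The divisor class group of any local log-regular ring is finitely generated. In
particular, its whole torsion subgroup is finite.
\end{maintheorem}

This statement is also known. Gabber and Ramero \cite[Corollary 12.6.43]{GR}
proved the more precise result that $\Cl(R)$ is the class group of the monoid of
$R$, and Ishiro \cite{Ish24} gave a ring-theoretic proof of that isomorphism.
Finiteness of the torsion also follows from the work of Cai, Lee, Ma, Schwede and
Tucker \cite{CLMST} on perfectoid signature. Aiming at finite generation alone, we
need no divisor theory of monoids. We embed $\widehat R$ as the degree zero part
of a regular local ring, and show by unique factorization that every height one
prime is isomorphic to one of the homogeneous parts. The embedding goes back to
Hochster \cite{Ho72}, and is used in \cite[Theorem 2.29]{INS25} to show that $R$ is
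a splinter. The descent is modeled on the class group computations for
invariant rings by Magid \cite{Mag76} and Waterhouse \cite{Wat77}, and on Cox's
homogeneous coordinates \cite{Cox95}.

The sections are arranged as follows. In \S\ref{sec:log} we recall Kato's
structure theorem and construct the regular overring. In \S\ref{sec:tower} we
prove Main Theorem \ref{mt1}. That section can be read on its own, and the proof,
given in \S\ref{sss:proof}, quotes no outside result. In \S\ref{sec:class} we
deduce Main Theorem \ref{mt2} from \S\ref{sec:log}.

\medskip
\textbf{Convention}: The following rules are in force in all sections.
\begin{itemize}
\item The letter $p$ denotes a prime. For a local ring of mixed characteristic it
is the residue characteristic.
\item Rings and monoids are commutative. Rings have a unit, except that an ideal
is sometimes viewed as a ring in its own right.
\item For a principal ideal $I=(a)$ and a module $M$, we write $M_{I\tor}$ or
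$M_{a\tor}$ for the submodule of elements killed by some power of $a$.
\item Complete means complete and separated.
\end{itemize}

\section{Log-regularity}\label{sec:log}

This section prepares for Main Theorem \ref{mt2}. In \S\ref{ss:kato} we state the
results on monoids and log-regular rings that we quote. In \S\ref{ss:overring} we
use them to place a complete local log-regular ring inside a regular local ring.

\subsection{Monoids and local log-regular rings}\label{ss:kato}

A monoid $\cP$ is \emph{fine} if it is finitely generated and embeds in its
group $\cP^{gp}$. It is \emph{sharp} if $0$ is its only invertible element. A fine
monoid is \emph{saturated} if it contains every element of $\cP^{gp}$ that has a
positive multiple in $\cP$.

\begin{lemma}[{\cite[Chapter I, Corollary 2.2.7]{Og18}}]\label{lem:embed}
Every fine, sharp and saturated monoid $\cP$ can be embedded in some
$\mathbb{N}^d$ in such a way that $\cP=\cP^{gp}\cap\mathbb{N}^d$ inside
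$\mathbb{Z}^d$.
\end{lemma}

For such a monoid and a ring $C$, let $C\llbracket\cP\rrbracket$ be the ring of all
formal sums $\sum_{u\in\cP}c_ux^u$ with $c_u\in C$. The embedding makes it a
subring of $C\llbracket x_1,\ldots,x_d\rrbracket$.

\begin{definition}
Let $R$ be a Noetherian local ring and $\cQ$ a fine, sharp and saturated monoid.
Let $\alpha\colon\cQ\to(R,\cdot)$ be a homomorphism such that the ideal $I_\alpha$
generated by $\alpha(\cQ\setminus\{0\})$ is proper. The triple $(R,\cQ,\alpha)$ is a
\emph{local log-regular ring} if $R/I_\alpha$ is regular and
$\dim R=\dim R/I_\alpha+\rank\cQ^{gp}$.
\end{definition}

One may also allow units in $\cQ$. This gives the same rings $R$, because the
units split off \cite[Lemma 6.2.10]{GR}. Note that the two conditions of the
definition pass from $R$ to its completion $\widehat R$.

\begin{theorem}[Kato {\cite[(3.2), (4.1)]{Ka94}}; see also
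{\cite[Chapter III, Theorem 1.11.2]{Og18}}]\label{thm:kato}
Let $(R,\cQ,\alpha)$ be a local log-regular ring with residue field $k$, and put
$\cP:=\cQ\oplus\mathbb{N}^{\dim R/I_\alpha}$. Then $R$ and $\widehat R$ are normal
domains, and
$$
\widehat R\cong C\llbracket\cP\rrbracket/(\theta).
$$
Here $C=k$ and $\theta=0$ if $R$ contains a field. Otherwise $C$ is a Cohen ring of
$k$ and $\theta$ has constant term $p$.
\end{theorem}

\subsection{A regular overring}\label{ss:overring}

Let $R=C\llbracket\cP\rrbracket/(\theta)$ be as in Theorem \ref{thm:kato}, and fix
an embedding $\cP\subseteq\mathbb{N}^d$ as in Lemma \ref{lem:embed}. Put
$$
B:=C\llbracket x_1,\ldots,x_d\rrbracket,\qquad A:=B/\theta B,\qquad
G:=\mathbb{Z}^d/\cP^{gp}.
$$
The \emph{degree} of a monomial $x^u$ is the class of $u$ in $G$. For
$\gamma\in G$, let $\pi_\gamma\colon B\to B$ be the map that keeps the terms of
degree $\gamma$ and deletes the others, and let $B_\gamma$ be its image. Then
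$B_0=C\llbracket\cP\rrbracket$, and
\begin{equation}\label{eq:proj}
\pi_{\gamma+\delta}(hc)=h\,\pi_\delta(c)\qquad(h\in B_\gamma,\ c\in B).
\end{equation}
In particular each $\pi_\gamma$ is $B_0$-linear. It therefore induces a map
$A\to A$, again denoted by $\pi_\gamma$, whose image we call $A_\gamma$. Formula
\eqref{eq:proj} remains true in $A$.

\begin{lemma}\label{lem:overring}
With this notation, we have the following.
\begin{enumerate}
\item $A$ is a regular local ring with regular system of parameters
$x_1,\ldots,x_d$. In particular, monomials are nonzero in $A$.
\item The natural map $R\to A$ identifies $R$ with $A_0$. The maps $\pi_\gamma$ are
$R$-linear, and $\pi_0$ is the identity on $R$.
\item Let $\fn$ be the maximal ideal of $A$. For $h\in A$ and $N\geq0$, there is a
finite set $E\subseteq G$ with $h\equiv\sum_{\gamma\in E}\pi_\gamma(h)\pmod{\fn^N}$.
\end{enumerate}
\end{lemma}

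\begin{proof}
(1): This is clear if $C=k$. Otherwise $\theta\equiv p\pmod{(x_1,\ldots,x_d)}$, so
$\theta,x_1,\ldots,x_d$ is a regular system of parameters of $B$.

(2): Applying $\pi_0$ gives $\theta B\cap B_0=\theta B_0$, and the assertions follow.

(3): Take for $E$ the set of degrees of the monomials $x^u$ with
$u_1+\cdots+u_d<N$.
\end{proof}

\section{Perfectoid towers and small tilts}\label{sec:tower}

This section is devoted to Main Theorem \ref{mt1}. In \S\ref{ss:axioms} we recall
the definitions and describe all the small tilts by means of a single ring. In
\S\ref{ss:tilt} we state the theorem in full, note some consequences, and give
the proof.

\subsection{Axioms and notation}\label{ss:axioms}

Consider ring maps $t_n\colon R_n\to R_{n+1}$ $(n\geq0)$ and a principal ideal
$I_0\subseteq R_0$. We write
$$
\ol{R_n}:=R_n/I_0R_n,\qquad T_n:=(R_n)_{I_0\tor},
$$
and let $\ol{t_n}\colon\ol{R_n}\to\ol{R_{n+1}}$ be the map induced by $t_n$.

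\begin{definition}[{\cite[Definitions 3.4 and 3.21]{INS25}}]\label{def:tower}
These data form a \emph{perfectoid tower arising from $(R_0,I_0)$} if the
following hold for all $n\geq0$.
\begin{itemize}
\item[(a)] $p\in I_0$.
\item[(b)] $\ol{t_n}$ is injective.
\item[(c)] Every $p$-th power in $\ol{R_{n+1}}$ lies in the image of $\ol{t_n}$.
Thus there is a unique ring map $F_n\colon\ol{R_{n+1}}\to\ol{R_n}$ with
$\ol{t_n}(F_n(y))=y^p$ for all $y$.
\item[(d)] $F_n$ is surjective.
\item[(e)] $I_0R_n$ lies in the Jacobson radical of $R_n$.
\item[(f)] There is a principal ideal $I_1\subseteq R_1$, independent of $n$, with
$I_1^p=I_0R_1$ and $\Ker(F_n)=I_1\ol{R_{n+1}}$.
\item[(g)] $I_0T_n=0$, and there is a bijection $T_{n+1}\to T_n$ which is
compatible with $F_n$ under reduction modulo $I_0$.
\end{itemize}
\end{definition}

From now on we fix such a tower. Its $n$-th \emph{perfectoid pillar} is the ideal
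$$
I_n:=\Ker\bigl(R_n\to\ol{R_n}\xrightarrow{F_0\circ\cdots\circ F_{n-1}}\ol{R_0}\bigr).
$$
For $n=0,1$ this is the given ideal, and
$F_n^{-1}(I_n\ol{R_n})=I_{n+1}\ol{R_{n+1}}$ for all $n$. In \cite{INS25} the pillars
are defined as the principal ideals satisfying this recursion. Only the images
$I_n\ol{R_n}$, which the recursion determines, enter the theorem. We check in
Remark \ref{rem:pillar} that the two definitions agree.

\begin{definition}[{\cite[Definitions 3.29 and 3.34]{INS25}}]
The $j$-th \emph{small tilt} and its distinguished ideal are
$$
R_j^\sfl:=\varprojlim_{n\geq j}(\ol{R_n},F_n),\qquad
I_j^\sfl:=\{(x_n)_{n\geq j}\in R_j^\sfl\mid x_j\in I_j\ol{R_j}\}.
$$
The \emph{tilt} of the tower consists of these rings and the maps
$t_j^\sfl\colon R_j^\sfl\to R_{j+1}^\sfl$ given by
$t_j^\sfl(x)_{n+1}:=\ol{t_n}(x_n)$ for $n\geq j$.
\end{definition}

Put $S:=R_0^\sfl$ and $K_n:=\{x\in S\mid x_n=0\}$. By (d), every projection
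$S\to\ol{R_n}$ is surjective, and $S$ is complete for the decreasing filtration
$(K_n)_{n\geq0}$. By (c), every $x\in S$ satisfies
\begin{equation}\label{eq:frob}
x_{n+1}^p=\ol{t_n}(x_n)\qquad(n\geq0).
\end{equation}

\begin{lemma}\label{lem:dict}
Forgetting the first $j$ coordinates is an isomorphism $S\cong R_j^\sfl$. Under
these isomorphisms, each $t_j^\sfl$ is the Frobenius endomorphism of $S$, and each
$I_j^\sfl$ is $K_0$.
\end{lemma}

\begin{proof}
The forgotten coordinates are recovered by applying the maps $F_n$. The claim
about $t_j^\sfl$ is \eqref{eq:frob}. Finally, $x_j\in I_j\ol{R_j}$ means that $x_0=0$.
\end{proof}

We use these identifications freely. The structure map $R_0^\sfl\to R_j^\sfl$
becomes $x\mapsto x^{p^j}$.

\subsection{Tilts of perfectoid towers}\label{ss:tilt}

\subsubsection{The statement and its consequences}
The precise form of Main Theorem \ref{mt1} is as follows. It contains
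\cite[Theorem 3.35 and Lemma 3.39]{INS25}.

\begin{theorem}\label{thm:tilt}
Let $j\geq0$.
\begin{enumerate}
\item For $f\in R_j^\sfl$, the following are equivalent:
\begin{enumerate}
\item[(i)] $f$ generates $I_j^\sfl$;
\item[(ii)] $f_n$ generates $I_n\ol{R_n}$ for every $n\geq j$;
\item[(iii)] $f_n$ generates $I_n\ol{R_n}$ for some $n\geq\max\{j,1\}$.
\end{enumerate}
Such an element exists. Moreover $(I_{j+1}^\sfl)^p=I_j^\sfl R_{j+1}^\sfl$, and
$x\mapsto x_j$ induces isomorphisms $R_j^\sfl/I_0^\sfl R_j^\sfl\cong\ol{R_j}$
commuting with the transition maps.
\item The ideal $(R_j^\sfl)_{I_0^\sfl\tor}$ is killed by $I_0^\sfl$. There are
isomorphisms of possibly non-unital rings
$\tau_j\colon(R_j^\sfl)_{I_0^\sfl\tor}\to(R_j)_{I_0\tor}$ such that
$t_j\circ\tau_j=\tau_{j+1}\circ t_j^\sfl$.
\end{enumerate}
The axiom \textup{(e)} is not needed for either assertion, and the axiom
\textup{(g)} is not needed for \textup{(1)}.
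\end{theorem}

Before the proof, we recall how the theorem transfers finiteness properties and
homological invariants (cf.\ \cite[Remark 3.40 and Proposition 3.42]{INS25}).

\begin{corollary}
Let $j\geq0$, and let $a$ and $\xi$ generate $I_0$ and $I_0^\sfl$, respectively.
\begin{enumerate}
\item $R_j^\sfl$ is $I_0^\sfl$-adically complete.
\item If $R_j$ is Noetherian, so is $R_j^\sfl$. If $t_j$ is module-finite, so is
$t_j^\sfl$.
\item The Koszul homology groups $H_q(\xi;R_j^\sfl)$ and $H_q(a;R_j)$ are
isomorphic for all $q$.
\end{enumerate}
\end{corollary}

\begin{proof}
Theorem \ref{thm:tilt} (1) and Lemma \ref{lem:dict} give $K_n=\xi^{p^n}S$ for all
$n$, and hence (1). Over a ring complete for a principal ideal, Noetherianness of
the ring and finiteness of a separated module can be checked modulo that ideal
(\cite[Tag 05GH]{Stacks}, \cite[Theorem 8.4]{Ma86}). This gives (2). The cases
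$q=0$ and $q=1$ of (3) follow from the two parts of the theorem and (g), and the
other groups vanish.
\end{proof}

\subsubsection{Proof of Main Theorem \ref{mt1}}\label{sss:proof}
Since $S\to\ol{R_1}$ is surjective, we can choose $\xi\in S$ such that $\xi_1$
generates $I_1\ol{R_1}$. Let $\xi$ be any such element. By \eqref{eq:frob},
$\xi_{n+1}^{p^n}$ is the image of $\xi_1$ under the transition map
$\ol{R_1}\to\ol{R_{n+1}}$. Hence (f) gives
\begin{equation}\label{eq:key}
\xi_{n+1}^{p^n}\ol{R_{n+1}}=I_1\ol{R_{n+1}}=\Ker(F_n)\qquad(n\geq0).
\end{equation}

\begin{proposition}\label{prop:kernel}
We have $K_m=\xi^{p^m}S$ for every $m\geq0$.
\end{proposition}

\begin{proof}
Pulling \eqref{eq:key} back along the surjection $S\to\ol{R_{n+1}}$, we get
$$
K_n=\xi^{p^n}S+K_{n+1}\qquad(n\geq0).
$$
In particular $\xi^{p^n}\in K_n$, so the powers of $\xi$ tend to $0$ in $S$. Given
$x\in K_m$, choose $a_m,a_{m+1},\ldots\in S$ successively so that
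$x-\sum_{n=m}^N\xi^{p^n}a_n\in K_{N+1}$ for all $N\geq m$. The series
$y:=\sum_{n\geq m}\xi^{p^n-p^m}a_n$ converges in $S$, and $x=\xi^{p^m}y$.
\end{proof}

The axiom (g) enters only in the next step. Let $\ol{T_n}$ be the image of $T_n$ in
$\ol{R_n}$, and consider the ideal
$$
T:=\{x\in S\mid x_n\in\ol{T_n}\text{ for all }n\geq0\}.
$$

\begin{proposition}\label{prop:torsion}
The natural maps $T\to\ol{T_n}\leftarrow T_n$ are bijective for every $n\geq0$.
Moreover $\xi T=0$ and $S_{\xi\tor}=T$.
\end{proposition}

\begin{proof}
Let $a$ generate $I_0$. If $z\in R_n$ and $az\in T_n$, then $z\in T_n$, so $az=0$ by
(g). Thus $T_n\to\ol{T_n}$ is bijective. By (g) again, $F_n$ maps $\ol{T_{n+1}}$
bijectively onto $\ol{T_n}$, so each projection $T\to\ol{T_n}$ is bijective. As
$\xi\in K_0$, it follows that $\xi T\subseteq T\cap K_0=0$.

Conversely, let $x\in S_{\xi\tor}$, and take any $n$ so large that $\xi^{p^n}x=0$.
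By \eqref{eq:key}, $I_1$ kills $x_{n+1}$. Let $\varpi$ generate $I_1$, so that
$I_0R_{n+1}=\varpi^pR_{n+1}$, and lift $x_{n+1}$ to $y\in R_{n+1}$. Then
$\varpi y=\varpi^pz$ for some $z\in R_{n+1}$. The element $w:=y-\varpi^{p-1}z$ is
killed by $\varpi$, so it lies in $T_{n+1}$. Since $F_n$ kills the image of
$\varpi$, we obtain
$$
x_n=F_n(x_{n+1})=F_n(w\bmod I_0R_{n+1})\in\ol{T_n}.
$$
This holds for all large $n$, and therefore for all $n$. Hence $x\in T$.
\end{proof}

It remains to translate the two propositions by Lemma \ref{lem:dict}.

\begin{proof}[Proof of Theorem \ref{thm:tilt}]
(1): The surjection $S\to\ol{R_n}$ maps $I_j^\sfl=K_0$ onto $I_n\ol{R_n}$. This
gives (i)$\Rightarrow$(ii), and (ii)$\Rightarrow$(iii) is trivial. Under (iii), the
coordinate $f_1$ of $f\in S$ generates the image of $I_n\ol{R_n}$ in $\ol{R_1}$,
which is $I_1\ol{R_1}$. So Proposition \ref{prop:kernel} applies with $\xi=f$ and
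yields (i).

In particular $I_j^\sfl=\xi S$ for every $j$. As the transition maps are Frobenius,
$$
I_j^\sfl R_{j+1}^\sfl=\xi^pS=(I_{j+1}^\sfl)^p
\quad\text{and}\quad
I_0^\sfl R_j^\sfl=\xi^{p^j}S=K_j.
$$
The second formula gives $R_j^\sfl/I_0^\sfl R_j^\sfl\cong\ol{R_j}$. These
isomorphisms commute with the transition maps by the definition of $t_j^\sfl$.

(2): Since $I_0^\sfl R_j^\sfl=\xi^{p^j}S$, Proposition \ref{prop:torsion} shows that
the torsion ideal in question is $T$, and that $I_0^\sfl$ kills it. Let $\tau_j$ be
the composite $T\cong\ol{T_j}\cong T_j$, which is additive and multiplicative. For
$x\in T$, both $t_j(\tau_j(x))$ and $\tau_{j+1}(t_j^\sfl(x))$ are elements of
$T_{j+1}$ with image $\ol{t_j}(x_j)$ in $\ol{R_{j+1}}$. Hence they are equal.
\end{proof}

We end the section with two comments on the axioms (e) and (g). The proof above
does not depend on them.

\begin{remark}\label{rem:pillar}
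The axiom (e) makes the pillars principal. Let $n\geq1$, and let $h\in R_n$ be any
element whose image generates $I_n\ol{R_n}=\xi_n\ol{R_n}$. By \eqref{eq:key},
$$
I_1R_n=h^{p^{n-1}}R_n+I_1^pR_n.
$$
By (e), $I_1R_n$ lies in the Jacobson radical, so Nakayama's lemma gives
$I_1R_n=h^{p^{n-1}}R_n$. Thus $I_0R_n\subseteq hR_n$ and $I_n=hR_n$. Therefore $I_n$
is the unique principal ideal of $R_n$ with image $I_n\ol{R_n}$, as in
\cite[Proposition 3.26]{INS25}.
\end{remark}

\begin{example}
The axiom (g) cannot be omitted from Theorem \ref{thm:tilt} (2). Take
$R_n=\mathbb{F}_p[y]/(y^{p^n})$, $t_n(y)=y^p$, $I_0=(0)$ and $I_1=yR_1$. Then $F_n$
is the natural projection, and (a)--(f) hold. We have
$S=\mathbb{F}_p\llbracket y\rrbracket$ and $I_0^\sfl=yS$, in agreement with Theorem
\ref{thm:tilt} (1). But $S$ has no $y$-torsion, while $T_0=\mathbb{F}_p$.
\end{example}

\section{Divisor class groups of local log-regular rings}\label{sec:class}

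In this section we prove Main Theorem \ref{mt2}. In \S\ref{ss:primes} we describe
the height one primes of a complete local log-regular ring in terms of the
overring of \S\ref{ss:overring}. In \S\ref{ss:finite} we deduce finite generation.

\subsection{Height one primes}\label{ss:primes}

We use the rings $R\subseteq A$ and the notation of \S\ref{ss:overring}. Being a
regular local ring, $A$ is factorial \cite[Theorem 20.3]{Ma86}.

\begin{lemma}\label{lem:prime}
For every height one prime $\fp$ of $R$, there are $\gamma\in G$ and a nonzero
$h\in A_\gamma$ such that $\fp=hA_{-\gamma}$.
\end{lemma}

\begin{proof}
Choose $0\neq a\in\fp$. As $\fp$ is minimal over $aR$, it is an associated prime of
$R/aR$, so $\fp=(aR:_Rb)$ for some $b\in R$. Put $J:=(aA:_Ab)$. Then $J=hA$ with
$h=a/\gcd(a,b)\neq0$. A relation $bc=ac'$ in $A$ implies
$b\,\pi_\gamma(c)=a\,\pi_\gamma(c')$. Hence $\pi_\gamma(J)\subseteq J$ for all
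$\gamma$, and $\pi_0(J)\subseteq\fp$. Since $\fp\subseteq J$, we get $\pi_0(J)=\fp$.

By Krull's intersection theorem, $h\in\fn^N\setminus\fn^{N+1}$ for some $N\geq0$. By
Lemma \ref{lem:overring} (3), some $\pi_\gamma(h)$ lies outside $\fn^{N+1}$. This
element belongs to $J=hA$, so it is a unit multiple of $h$. We may thus assume that
$h\in A_\gamma$. Now \eqref{eq:proj} gives $\fp=\pi_0(hA)=hA_{-\gamma}$.
\end{proof}

\subsection{Finite generation}\label{ss:finite}

We need Mori's theorem \cite[Corollary 6.12]{Fo73}: if $R$ is a Noetherian local
ring and $\widehat R$ is a normal domain, then $\Cl(R)\to\Cl(\widehat R)$ is
injective.

\begin{theorem}\label{thm:class}
Let $(R,\cQ,\alpha)$ be a local log-regular ring. Then $\Cl(R)$ is finitely
generated. Consequently $\Cl(R)_{\rm tor}$ is finite, and so is
$\Cl(R)_{\rm tor}\otimes\mathbb{Z}[\frac1p]$.
\end{theorem}

\begin{proof}
Subgroups of finitely generated abelian groups are finitely generated. By Theorem
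\ref{thm:kato} and Mori's theorem, we may therefore assume that
$R=C\llbracket\cP\rrbracket/(\theta)$. Let $q_1,\ldots,q_s$ generate $\cP$, and put
$e:=x^{q_1+\cdots+q_s}\in R$. Since $e\neq0$, only finitely many height one primes
of $R$ contain $e$. We show that their classes generate $\Cl(R)$.

Let $\fp$ be any height one prime, and write $\fp=hA_{-\gamma}$ as in Lemma
\ref{lem:prime}. Both $A_\gamma$ and $A_{-\gamma}$ are nonzero, so there are monomials
$x^u$ of degree $\gamma$ and $x^v$ of degree $-\gamma$. Then
$u+v\in\cP^{gp}\cap\mathbb{N}^d=\cP$. The set $\fa:=x^uA_{-\gamma}$ is an ideal of
$R$, and
$$
x^{u+v}\,\fp=(hx^v)\,\fa,
$$
where $x^{u+v}$ and $hx^v$ are nonzero elements of $R$. Hence $\fa$ is a divisorial
ideal in the class of $\fp$. It contains $x^{u+v}$, which divides a power of $e$ in
$R$. So every height one prime containing $\fa$ contains $e$, and the class of
$\fp$ is a sum of classes of such primes.
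\end{proof}

\begin{remark}
Theorem \ref{thm:class} contains both assertions of \cite[Theorem 4.13]{INS25}. It
requires no hypothesis on the residue field or on $\widehat{R^{\rm sh}}[\frac1p]$,
and it covers the $p$-primary torsion as well.
\end{remark}

\begin{thebibliography}{99}

\bibitem{CLMST}
H. Cai, S. Lee, L. Ma, K. Schwede and K. Tucker, \emph{Perfectoid signature,
perfectoid Hilbert--Kunz multiplicity, and an application to local fundamental
groups}, arXiv:2209.04046.

\bibitem{CS24}
K. \v{C}esnavi\v{c}ius and P. Scholze, \emph{Purity for flat cohomology},
Ann. of Math. \textbf{199} (2024), 51--180.

\bibitem{Cox95}
D. A. Cox, \emph{The homogeneous coordinate ring of a toric variety},
J. Algebraic Geom. \textbf{4} (1995), 17--50.

\bibitem{Fo73}
R. M. Fossum, \emph{The divisor class group of a Krull domain}, Ergebnisse der
Mathematik und ihrer Grenzgebiete \textbf{74}, Springer (1973).

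\bibitem{GR}
O. Gabber and L. Ramero, \emph{Almost rings and perfectoid spaces},
\url{https://pro.univ-lille.fr/fileadmin/user_upload/pages_pros/lorenzo_ramero/hodge.pdf}.

\bibitem{Ha26a}
K. Hayashi, \emph{Structural properties and tilting correspondences of perfectoid
towers}, arXiv:2605.27283.

\bibitem{Ha26b}
K. Hayashi, \emph{A characterization of perfectoid towers in terms of conormal
cones}, arXiv:2605.27279.

\bibitem{Ho72}
M. Hochster, \emph{Rings of invariants of tori, Cohen--Macaulay rings generated by
monomials, and polytopes}, Ann. of Math. \textbf{96} (1972), 318--337.

\bibitem{Ish24}
S. Ishiro, \emph{Local log-regular rings vs.\ toric rings}, Comm. Algebra (2024),
\url{https://doi.org/10.1080/00927872.2024.2418377}; arXiv:2209.04828.

\bibitem{INS25}
S. Ishiro, K. Nakazato and K. Shimomoto, \emph{Perfectoid towers and their tilts:
with an application to the \'etale cohomology groups of local log-regular rings},
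Algebra Number Theory \textbf{19} (2025), no.~12,
\url{https://doi.org/10.2140/ant.2025.19.2307}; arXiv:2203.16400.

\bibitem{Ka94}
K. Kato, \emph{Toric singularities}, Amer. J. Math. \textbf{116} (1994), 1073--1099.

\bibitem{Mag76}
A. R. Magid, \emph{Finite generation of class groups of rings of invariants},
Proc. Amer. Math. Soc. \textbf{60} (1976), 45--48.

\bibitem{Ma86}
H. Matsumura, \emph{Commutative ring theory}, Cambridge Studies in Advanced
Mathematics \textbf{8}, Cambridge University Press (1986).

\bibitem{Og18}
A. Ogus, \emph{Lectures on logarithmic algebraic geometry}, Cambridge Studies in
Advanced Mathematics \textbf{178}, Cambridge University Press (2018).

\bibitem{Pol22}
T. Polstra, \emph{A theorem about maximal Cohen--Macaulay modules},
Int. Math. Res. Not. (2022), no.~3, 2086--2094.

\bibitem{Stacks}
The Stacks Project Authors, \emph{The Stacks Project},
\url{https://stacks.math.columbia.edu}.

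\bibitem{Wat77}
W. C. Waterhouse, \emph{Class groups of rings of invariants},
Proc. Amer. Math. Soc. \textbf{67} (1977), 23--26.

\end{thebibliography}
\end{document}
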